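\documentclass{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newcommand{\inner}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ff}{_{\mathrm F}}
\newcommand{\fs}{^2_{\mathrm F}}
\newcommand{\tp}{^\top}
\newcommand{\R}{\mathbb R}
\newcommand{\Rnp}{\mathbb R^{n\times p}}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\St}{\mathcal S_{n,p}}
\newcommand{\Proj}{\mathcal P}
\newcommand{\pR}{\partial_{\mathcal R}}
\newcommand{\pP}{\partial_{\mathcal P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
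\newtheorem{rmk}[theo]{Remark}
\newtheorem{assumpt}[theo]{Assumption}
\numberwithin{equation}{section}

\title{Globally Exact Constraint Dissolving for Nonsmooth Optimization over the Stiefel Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Xiao, Liu and Toh replaced the minimization of a locally Lipschitz function over the Stiefel manifold by an unconstrained problem that is equivalent to it near the manifold. We show that their function is not globally exact in general, however large the penalty parameter $\beta$, and we construct one that is. Let $L$ bound the spectral norms of the subgradients on a fixed ball. For $\beta>4L$, the local and global minimizers of our function on the whole space are those of the constrained problem, and its infeasible stationary points are strict saddles. A topological obstruction shows that no continuous constraint dissolving mapping improves the constant $4$. We also give a method whose iterations use only matrix products and which finds a Riemannian $(\delta,\varepsilon)$-Goldstein stationary point of an arbitrary Lipschitz function with $O(\delta^{-1}\varepsilon^{-3})$ stochastic gradients. This count is independent of the dimension and equals the optimal unconstrained one.
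\end{abstract}

\section{Introduction}
This paper is concerned with the problem
\begin{equation}\label{OCP}\tag{OCP}
\begin{aligned}
\min_{X\in\Rnp}\quad & f(X)\\
\text{s. t.}\quad & X\tp X=I_p,
\end{aligned}
\end{equation}
whose feasible set is the Stiefel manifold $\St$, $n\ge p$. The only standing assumption is that $f:\Rnp\to\R$ is locally Lipschitz. This covers the losses of ReLU networks with orthogonal weights, which need not be weakly convex or Clarke regular.

Hu, Xiao, Liu and Toh \cite{HXLT} associate with \ref{OCP} the function
\begin{equation}\label{NCDF}\tag{NCDF}
f(\A(X))+\frac\beta4\norm{X\tp X-I_p}\fs,\qquad
\A(X)=\frac18X\left(15I_p-10X\tp X+3(X\tp X)^2\right).
\end{equation}
Let $\Omega_r=\{X:\|X\tp X-I_p\|\ff\le r\}$, and let $M_1$ bound the Frobenius norms of the subgradients of $f$ on $\Omega_1$. Their main result \cite[Theorems 3.10 and 3.14]{HXLT} identifies the stationary points of the two problems in $\Omega_r$ when $r<\beta/(2\beta+8M_1)$, and their local minimizers when $r<\beta/(2\beta+16M_1)$. They deduce asymptotic convergence of subgradient methods started in $\Omega_{1/6}$, for path differentiable $f$ satisfying a Sard condition \cite[Theorem 4.12]{HXLT}.

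\subsection{Existing works}
\paragraph{Exact penalty functions}
Constraint dissolving functions were introduced for smooth objectives in \cite{ExPen,CDF}. The extensions to other constraints in \cite{XLTpartial,JXL} are again exact near the feasible set. Information far from the feasible set is available for smoother objectives. For large $\beta$, the function of Xiao and Liu \cite{ExPen} has the same second-order stationary points as \ref{OCP}, and certain quadratic penalties for eigenvalue problems have no spurious local minimizers \cite{WYLZ,WXL}. These results rest on the Hessian of the objective.

\paragraph{Retraction-free methods}
Cui, Hu, Gao and Gu \cite{CHGG} prove complexity bounds for subgradient and proximal landing methods when $f$ is the sum of a smooth and a convex function. Related infeasible methods appear in \cite{SLPG,ZDLS}. In all three works the objective is weakly convex. Replacing the retraction by one polynomial correction step is an idea found in \cite{SLPG,HXLT,SuHuang}.

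\paragraph{Methods for Goldstein stationarity}
For general Lipschitz functions, finite-time guarantees are stated in terms of $(\delta,\varepsilon)$-Goldstein stationarity \cite{ZLJSJ}. Without constraints, the method of Cutkosky, Mehta and Orabona \cite{CMO} uses $O(\delta^{-1}\varepsilon^{-3})$ stochastic gradients, which is optimal \cite{CMO,Kornowski}. Convex constraints are treated in \cite{BK}. The result closest to ours is that of Sahinoglu, Sun and Shahrampour \cite{SSS}, whose method applies to general embedded manifolds and uses retractions, vector transports and Riemannian gradients. After $N$ steps, their bound \cite[Theorem 3.1]{SSS} is $O((\delta N)^{-1/3}+\delta)$. It therefore gives the complexity $O(\varepsilon^{-3}/\min\{\delta,\varepsilon\})$.

\subsection{Motivation}
The radius in \cite{HXLT} is below $1/2$ for every $\beta$, and an unconstrained solver need not remain in this region. Some restriction is necessary for \ref{NCDF}: if $f=\norm{\cdot}\ff$, then $X=0$ is a strict local minimizer for every $\beta$. This raises the question of whether another mapping gives exactness everywhere, and for which $\beta$.

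Moreover, stationarity in \cite{HXLT} is defined by projecting the Clarke subdifferential onto the tangent space. Such a stationary point may be one where $f|_{\St}$ is smooth with nonzero gradient (Remark \ref{rmk:gap}). One would like to reach points that are stationary for $f|_{\St}$ itself, with a rate, while evaluating gradients only at infeasible points.

\subsection{Contribution}
Our main result determines when global exactness is possible. Consider the objectives whose subgradients have spectral norm at most $L$ on $\{\norm X_2\le2\}$. \emph{There is a continuous mapping, fixing $\St$, whose constraint dissolving function has exactly the local and global minimizers of \ref{OCP} for all these objectives if and only if $\beta>4L$} (Theorems \ref{thm:global} and \ref{thm:four}). For $\beta>5.06L$, one can use a mapping that is a polynomial of degree seven on $\{\norm X_2\le2/\sqrt3\}$. The subgradient method may then start from any full-rank matrix inside this ball (Proposition \ref{prop:landing}). For \ref{NCDF} itself, we find the sharp region of exactness, which contains those of \cite{HXLT} (Proposition \ref{prop:ncdf}).

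Our second result is a retraction-free method with oracle complexity $O(\delta^{-1}\varepsilon^{-3})$ for every Lipschitz objective (Theorem \ref{thm:rate}). Its stationarity measure depends only on $f|_{\St}$. It requires no path differentiability, Sard condition or penalty parameter. For the measure of \cite{SSS}, it improves the complexity on $\St$ to $O(\varepsilon^{-3}/\min\{\delta,\sqrt\varepsilon\})$. To our knowledge, these are the first finite-time guarantees for a retraction-free method for \ref{OCP} with a general Lipschitz objective.

\subsection{Notations}
We write $\norm\cdot\ff$ and $\norm\cdot_2$ for the Frobenius and spectral norms. Inner products, distances, balls and norms of linear operators on $\Rnp$ refer to the Frobenius structure, unless stated otherwise. An SVD of $X$ is a decomposition $X=U\Sigma V\tp=\sum_{i=1}^p\sigma_iu_iv_i\tp$ with $U\in\St$, $V\in\mathcal S_{p,p}$ and $\sigma_i\ge0$ in any order. We set
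\[
\Proj(X)=UV\tp,\qquad d(X)=\norm{\Sigma-I_p}\ff=\dist(X,\St),\qquad Q(X)=\tfrac14\norm{X\tp X-I_p}\fs .
\]
The map $\Proj$ is well defined and smooth on the full-rank matrices. At other points, statements about $\Proj(X)$ hold for every SVD. Note that $\nabla Q(X)=X(X\tp X-I_p)$. For $X\in\St$, the orthogonal projector onto the tangent space $\mathcal T_X$ is $\Pi_X(D)=D-X\Phi(X\tp D)$, where $\Phi(S)=(S+S\tp)/2$. Its kernel is $\{XS:S=S\tp\}$.

\subsection{Organization}
Section 2 fixes the notions of stationarity. Section 3 proves global exactness, its sharpness, and the estimates that connect constraint dissolving with Riemannian stationarity. Section 4 analyzes two subgradient methods, and Section 5 concludes.

\section{Preliminaries}
\subsection{Definitions}
The Clarke subdifferential is denoted by $\partial$, and $X$ is a stationary point of a function $h$ if $0\in\partial h(X)$.

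\begin{defin}
For $X\in\St$, the projected subdifferential is $\pP f(X)=\Pi_X(\partial f(X))$. The Riemannian subdifferential $\pR f(X)$ consists of the $W\in\mathcal T_X$ with
\[
\inner{W,D}\le\limsup_{\St\ni Y\to X,\ t\downarrow0}\frac{f(\Proj(Y+tD))-f(Y)}{t}\qquad\text{for all }D\in\mathcal T_X .
\]
As in \cite{HXLT}, $X$ is a stationary point of \ref{OCP} if $0\in\pP f(X)$. It is Riemannian stationary if $0\in\pR f(X)$.
\end{defin}

One always has $\pR f\subseteq\pP f$ \cite[Theorem 5.1]{YZS}. The map $\pR f$ has convex values and a closed graph \cite{HP}. Taking $Y=X$ in the definition shows that it contains the Riemannian gradient wherever $f|_{\St}$ is differentiable.

\begin{rmk}\label{rmk:gap}
For $n\ge2$, the function $f(X)=\operatorname{sign}(X_{11})\max\{|X_{11}|-\|X\tp X-I_p\|\ff,0\}$ is locally Lipschitz and semi-algebraic, and equals $X_{11}$ on $\St$. Let $X\in\St$ have first column $x$ and $X_{11}=0$. Since $f$ vanishes near $(1+t)X$ for every $t>0$, we have $0\in\pP f(X)$. However, $f|_{\St}$ has derivative $1$ in the tangent direction $(e_1x\tp-xe_1\tp)X$. Thus $0\notin\pR f(X)$.
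\end{rmk}

\begin{defin}
For $X\in\St$ and $\delta>0$, let
\[
\mu_\delta(X)=\dist\Big(0,\ \cconv\bigcup\{\pR f(Y):Y\in\St,\ \norm{Y-X}\ff\le\delta\}\Big),
\]
where the closed convex hull is taken in $\Rnp$. We call $X$ a Riemannian $(\delta,\varepsilon)$-Goldstein stationary point if $\mu_\delta(X)\le\varepsilon$.
\end{defin}

\begin{defin}
For an odd function $\psi$, let $\A_\psi(X)=U\psi(\Sigma)V\tp$. We call $\psi:\R\to\R$ a profile if it is odd, $C^1$ and strictly increasing, with $\psi(1)=1$ and $\psi'(1)=0$. Its constraint dissolving function is
\[
h_\psi(X)=f(\A_\psi(X))+\beta Q(X),\qquad\beta>0 .
\]
\end{defin}

The function \ref{NCDF} has the profile $\psi_5(t)=(15t-10t^3+3t^5)/8$, which also defines the cubically convergent orthogonalization iteration of \cite{BB}. It satisfies
\begin{equation}\label{eq:psi5}
\begin{gathered}
\psi_5'(t)=\tfrac{15}8(t^2-1)^2,\qquad \psi_5(t)-t=\tfrac18t(t^2-1)(3t^2-7),\\
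\psi_5(t)-1=\tfrac18(t-1)^3(3t^2+9t+8).
\end{gathered}
\end{equation}
In particular, $\psi_5(t)$ lies between $t$ and $1$ when $0\le t\le\sqrt2$.

\begin{defin}
We write $X'\preceq X$ if $X=U\Sigma V\tp$ and $X'=U\Sigma'V\tp$ are SVDs in which each $\sigma_i'$ lies between $\sigma_i$ and $1$, endpoints included. A neighborhood $\Omega$ of $\St$ is inward closed if $X'\preceq X\in\Omega$ implies $X'\in\Omega$.
\end{defin}

The sets $\Omega_r$ and $\Rnp$ are inward closed. Our global results involve $f$ only through the finite constant
\[
L_f=\sup\{\norm W_2:W\in\partial f(Y),\ \norm Y_2\le2\}.
\]

\section{Theoretical Properties}
\subsection{Preliminary lemmas}
Write $\psi[a,b]=(\psi(a)-\psi(b))/(a-b)$, with $\psi[a,a]=\psi'(a)$. Given an SVD of $X$, complete $u_1,\dots,u_p$ to an orthonormal basis $u_1,\dots,u_n$.

\begin{lem}\label{lem:jac}
If $\psi$ is odd and $C^1$, then $\A_\psi$ is $C^1$. Its Jacobian $\J_\psi(X)$ is self-adjoint, with the following orthogonal eigenbasis, where $i,j\le p<k$ and $i<j$:
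\[
\begin{array}{c|cccc}
\text{eigenvector}&u_iv_i\tp&u_iv_j\tp+u_jv_i\tp&u_iv_j\tp-u_jv_i\tp&u_kv_i\tp\\ \hline
\text{eigenvalue}&\psi'(\sigma_i)&\psi[\sigma_i,\sigma_j]&\psi[\sigma_i,-\sigma_j]&\psi[\sigma_i,0]
\end{array}
\]
The first two families span the normal space at $\Proj(X)$, and the last two span the tangent space.
\end{lem}
\begin{proof}
The symmetric matrix $\widehat X=\left(\begin{smallmatrix}0&X\\X\tp&0\end{smallmatrix}\right)$ has eigenvectors $(u_i,\pm v_i)/\sqrt2$ with eigenvalues $\pm\sigma_i$, and $(u_k,0)$ with eigenvalue $0$. As $\psi$ is odd, $\psi(\widehat X)=\widehat{\A_\psi(X)}$. By the Daleckii--Krein theorem \cite[Theorem V.3.3]{Bhatia}, $S\mapsto\psi(S)$ is $C^1$ on symmetric matrices, and in an eigenbasis of $S$ its derivative multiplies the $(a,b)$ entry by $\psi[\lambda_a,\lambda_b]$.

For $D$ in the four families, the nonzero entries of $\widehat D$ in this basis correspond to the unordered eigenvalue pairs $\pm(\sigma_i,\sigma_i)$, $\pm(\sigma_i,\sigma_j)$, $\pm(\sigma_i,-\sigma_j)$ and $\pm(\sigma_i,0)$, respectively. Since $\psi[-a,-b]=\psi[a,b]$, the table follows. The first two families span $\{USV\tp:S=S\tp\}$, which is the normal space at $UV\tp$.
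\end{proof}

The next lemma uses the homeomorphism argument of \cite{HXLT}.

\begin{lem}\label{lem:chain}
For every profile $\psi$ and every $X\in\Rnp$,
\[
\partial h_\psi(X)=\J_\psi(X)[\partial f(\A_\psi(X))]+\beta\nabla Q(X).
\]
If $X\in\St$, then $h_\psi(X)=f(X)$ and $\partial h_\psi(X)=\pP f(X)$.
\end{lem}
\begin{proof}
The map $\A_\psi$ is a bijection onto the open set $\{\norm Y_2<\sup\psi\}$, with continuous inverse $\A_{\psi^{-1}}$. So it is an open $C^1$ map, and for such maps Clarke's chain rule is an equality \cite[Theorem 2.3.10]{Clarke}. On $\St$ we have $\A_\psi(X)=X$, and Lemma \ref{lem:jac} gives $\J_\psi(X)=\Pi_X$.
\end{proof}

The analysis in \cite{HXLT} pairs a subgradient with the single direction $\nabla Q(X)$. We pair it with each singular direction separately.

\begin{lem}\label{lem:diag}
Let $\psi$ be a profile, $\kappa,L\ge0$ and $\norm W_2\le L$. Suppose that the singular values of $X$ satisfy
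\begin{equation}\label{eq:kappa}
\psi'(\sigma)\le\kappa\,\sigma|\sigma^2-1| .
\end{equation}
Then, for every SVD of $X$, the matrix $D=\J_\psi(X)[W]+\beta\nabla Q(X)$ satisfies
\[
u_i\tp Dv_i=c_i\,\sigma_i(\sigma_i^2-1)\quad\text{for some }c_i\ge\beta-\kappa L,\qquad i=1,\dots,p .
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:jac}, $u_i\tp Dv_i=\psi'(\sigma_i)\,u_i\tp Wv_i+\beta\sigma_i(\sigma_i^2-1)$. The first term has absolute value at most $\kappa L\sigma_i|\sigma_i^2-1|$.
\end{proof}

\subsection{Relationships on stationary points and minimizers}

\begin{theo}\label{thm:exact}
Let $\psi$ be a profile and $\Omega$ an inward closed neighborhood of $\St$. Suppose that, for every $X\in\Omega$, the singular values of $X$ satisfy \eqref{eq:kappa} and all $W\in\partial f(\A_\psi(X))$ satisfy $\norm W_2\le L$. If $\gamma:=\beta-\kappa L>0$, then the following hold for every $X\in\Omega$.
\begin{enumerate}
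\item[(a)] $\dist(0,\partial h_\psi(X))\ge\gamma\norm{X(X\tp X-I_p)}\ff$. If $X$ has full rank, it is a stationary point of $h_\psi$ if and only if it is a stationary point of \ref{OCP}.
\item[(b)] $h_\psi(X)-h_\psi(X')\ge\gamma\,(Q(X)-Q(X'))$ whenever $X'\preceq X$. In particular,
\begin{equation}\label{eq:growth}
h_\psi(X)\ge f(\Proj(X))+\gamma Q(X).
\end{equation}
\item[(c)] $X$ is a local minimizer of $h_\psi$ if and only if it is a local minimizer of \ref{OCP}. It minimizes $h_\psi$ over $\Omega$ if and only if it is a global minimizer of \ref{OCP}.
\item[(d)] If $X$ is an infeasible stationary point of $h_\psi$, then its singular values belong to $\{0,1\}$. It is a strict saddle, in the sense that for some unit vectors $u,v$,
\[
h_\psi(X+tuv\tp)\le h_\psi(X)-\frac\gamma4t^2\qquad\text{for all }|t|\le1 .
\]
\end{enumerate}
\end{theo}
\begin{proof}
(a) The matrices $u_iv_i\tp$ are orthonormal. By Lemmas \ref{lem:chain} and \ref{lem:diag}, each $D\in\partial h_\psi(X)$ satisfies
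\[
\norm D\fs\ge\sum_i(u_i\tp Dv_i)^2\ge\gamma^2\sum_i\sigma_i^2(\sigma_i^2-1)^2=\gamma^2\norm{X(X\tp X-I_p)}\fs .
\]
Hence a stationary point has singular values in $\{0,1\}$, and it is feasible if it has full rank. At feasible points, $\partial h_\psi=\pP f$.

(b) Apply Lebourg's mean value theorem \cite[Theorem 2.3.7]{Clarke} to $h_\psi-\gamma Q$ on the segment $[X,X']\subseteq\Omega$. It gives a point $Z=\sum_is_iu_iv_i\tp$ of the segment and $D\in\partial h_\psi(Z)$ with
\[
(h_\psi-\gamma Q)(X)-(h_\psi-\gamma Q)(X')=\inner{D-\gamma\nabla Q(Z),X-X'}=\sum_i(c_i-\gamma)s_i(s_i^2-1)(\sigma_i-\sigma_i').
\]
Here $c_i\ge\gamma$ by Lemma \ref{lem:diag}. Either $1\le\sigma_i'\le s_i\le\sigma_i$ or $\sigma_i\le s_i\le\sigma_i'\le1$, so every summand is nonnegative. The choice $X'=\Proj(X)$ gives \eqref{eq:growth}.

(c) If $X$ is infeasible, every point $X'\ne X$ of the segment $[X,\Proj(X)]$ has $X'\preceq X$ and $Q(X')<Q(X)$. By (b), $X$ is not a local minimizer. So a local minimizer of $h_\psi$ in $\Omega$ is feasible, and it locally minimizes $f=h_\psi$ on $\St$. Conversely, let $X$ be a local minimizer of \ref{OCP}. Since $\Proj$ is continuous at $X$, \eqref{eq:growth} gives $h_\psi(Y)\ge f(\Proj(Y))\ge f(X)$ for all $Y$ near $X$. The claim about global minimizers is immediate from \eqref{eq:growth}.

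(d) By (a), the singular values lie in $\{0,1\}$ and some $\sigma_i$ is zero. Replacing $u_i$ by $-u_i$ gives another SVD of $X$. Hence $X+tu_iv_i\tp\preceq X$ for $|t|\le1$. Now use (b) and $Q(X)-Q(X+tu_iv_i\tp)=(2t^2-t^4)/4\ge t^2/4$.
\end{proof}

To take $\Omega=\Rnp$, we need a profile that is flat at $0$ as well as at $1$. We also make it bounded, so that no growth condition on $f$ is needed. Let
\[
R=\frac2{\sqrt3},\qquad\kappa_7=\frac{35}{4\sqrt3}<5.06 .
\]
Define odd functions $\psi_*$ and $\psi_7$ by their derivatives for $t>0$:
\[
\psi_*'(t)=4\min\{1,t^{-8}\}\,t|t^2-1|,\qquad
\psi_7'(t)=\begin{cases}\frac{105}8t^2(t^2-1)^2,&t\le R,\\[2pt] \kappa_7(R/t)^{12}\,t(t^2-1),&t\ge R.\end{cases}
\]
For $\norm X_2\le R$, the second mapping is the polynomial
\begin{equation}\label{eq:septic}
\A_{\psi_7}(X)=\frac18X(X\tp X)\left(35I_p-42X\tp X+15(X\tp X)^2\right).
\end{equation}

\begin{theo}[Global exactness]\label{thm:global}
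Let $f$ be locally Lipschitz. Take either $(\psi,\kappa)=(\psi_*,4)$ or $(\psi,\kappa)=(\psi_7,\kappa_7)$, and let $\beta>\kappa L_f$. Then $h_\psi$ is coercive, and (a)--(d) of Theorem \ref{thm:exact} hold on $\Omega=\Rnp$ with $\gamma=\beta-\kappa L_f$. In particular, $h_\psi$ and \ref{OCP} have the same local minimizers and the same global minimizers.
\end{theo}
\begin{proof}
The maximum of $t|t^2-1|$ on $[0,R]$ is $2/(3\sqrt3)$, attained at $1/\sqrt3$ and at $R$. Since $\frac{105}8\cdot\frac2{3\sqrt3}=\kappa_7$, the function $\psi_7'$ is continuous and satisfies \eqref{eq:kappa} on $[0,\infty)$. The same is evident for $\psi_*'$. Integration gives
\[
\psi_*(1)=\psi_7(1)=1,\qquad\sup\psi_*=\frac43,\qquad\sup\psi_7=\frac{17}{9\sqrt3}+\frac7{9\sqrt3}<2 .
\]
Thus both functions are profiles, and $\norm{\A_\psi(X)}_2\le2$ for all $X$. Theorem \ref{thm:exact} applies with $L=L_f$. Coercivity follows from \eqref{eq:growth}.
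\end{proof}

No choice of mapping removes the saddles in (d), because they are already present when $f=0$.

\subsection{Sharpness}
The next theorem applies to all continuous mappings that fix the manifold, whether or not they act through singular values.

\begin{theo}\label{thm:four}
Let $\mathcal C:\Rnp\to\Rnp$ be continuous, with $\mathcal C(X)=X$ on $\St$, and let $0<\beta\le4L$. There is a convex function $f$ with $L_f\le L$ such that $f\circ\mathcal C+\beta Q$ has an infeasible global minimizer.
\end{theo}
\begin{proof}
For $v$ in the closed unit ball of $\R^{n-p+1}$, put
\[
X(v)=\begin{pmatrix}I_{p-1}&0\\0&v\end{pmatrix}\in\Rnp .
\]
The restriction of $v\mapsto X(v)$ to the unit sphere is a map $S^{n-p}\to\St$ that has no continuous extension from the ball to $\St$. For $n=p$, this holds because $\det X(\pm1)=\pm1$. For $n>p$, the map represents a generator of $\pi_{n-p}(\St)$, and this group is $\mathbb Z$ or $\mathbb Z/2\mathbb Z$ \cite[\S25.6]{Steenrod}.

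If every $\mathcal C(X(v))$ had full rank, then $v\mapsto\Proj(\mathcal C(X(v)))$ would be such an extension. Hence $Y_0=\mathcal C(X(v_0))$ is rank deficient for some $v_0$. The point $X(v_0)$ is infeasible, since $\mathcal C$ fixes $\St$.

Let $f(Y)=L\norm{Y-Y_0}\ff$, so that $L_f\le L$. The function $f\circ\mathcal C+\beta Q$ is continuous and coercive, so it attains its minimum. On $\St$ it is at least $L\,d(Y_0)\ge L$. At $X(v_0)$ it equals $\frac\beta4(1-\norm{v_0}^2)^2\le L$. Therefore either all its global minimizers are infeasible, or $X(v_0)$ is one of them.
\end{proof}

We next return to \ref{NCDF}.

\begin{prop}\label{prop:ncdf}
Let $\beta,L>0$.
\begin{enumerate}
\item[(i)] Let $\Omega$ be inward closed, and suppose that the subgradients of $f$ on $\A(\Omega)$ have spectral norm at most $L$. Suppose also that, for some $a<8\beta/(15L)$, all singular values of matrices in $\Omega$ are positive and satisfy $|\sigma-1/\sigma|\le a$. Then the conclusions of Theorem \ref{thm:exact} hold for \ref{NCDF} on $\Omega$. In particular, they hold on $\Omega_r$ whenever $0<r<1$ and $15M_1r<8\beta\sqrt{1-r}$.
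\item[(ii)] If $t>0$ and $|t-1/t|\ge8\beta/(15L)$, there is a linear $f$ with $\norm{\nabla f}\ff\le L$ for which \ref{NCDF} has a stationary point with singular values $t,1,\dots,1$.
\item[(iii)] If $\psi$ is a profile with $\psi'(0)>0$ and $f=\norm\cdot\ff$, then $0$ is a strict local minimizer of $h_\psi$ for every $\beta$. This applies to every polynomial profile of degree less than seven.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By \eqref{eq:psi5}, inequality \eqref{eq:kappa} holds with $\kappa=15a/8$. On $\Omega_r$ we may take $a=r/\sqrt{1-r}$. We may also take $L=M_1$, because $\A(X)\preceq X$ there.

(ii) Let $X=U\operatorname{Diag}(t,1,\dots,1)V\tp$ and $f(Y)=w\,u_1\tp Yv_1$, with $w=-8\beta t/(15(t^2-1))$. Then $|w|\le L$, and the gradient of \ref{NCDF} at $X$ is $(\psi_5'(t)w+\beta t(t^2-1))u_1v_1\tp=0$.

(iii) We have $h_\psi(X)-h_\psi(0)=\psi'(0)\norm X\ff+o(\norm X\ff)$. If a polynomial profile has $\psi'(0)=0$, then the nonnegative polynomial $\psi'$ has multiple roots at $0$ and $\pm1$. Its degree is then at least six.
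\end{proof}

The condition $r<\beta/(2\beta+8M_1)$ implies $r<1/2$ and $15M_1r<2\beta$. So (i) contains Theorems 3.10 and 3.14 of \cite{HXLT}, and (ii) shows that its constant $8/15$ is best possible.

\subsection{Estimating stationarity}
We now show that averaging over a small ball removes the discrepancy in Remark \ref{rmk:gap}. In this subsection, $M>0$ is a constant with
\begin{equation}\label{eq:lip}
|f(X)-f(Y)|\le M\norm{X-Y}\ff\qquad\text{whenever }d(X),d(Y)<1/4 .
\end{equation}
Fix an integer $q\ge1$ and put $m=3^q$. Let $\A^q$ be the $q$-fold composition of the mapping $\A$ in \ref{NCDF}, let $\J_q$ be its Jacobian, and set
\[
g=f\circ\A^q,\qquad g_\rho(X)=\E\,g(X+\rho B),
\]
where $B$ is uniform in the unit ball of $\Rnp$. Since $g$ is locally Lipschitz, $g_\rho$ is $C^1$ and $\nabla g_\rho(X)=\E\nabla g(X+\rho B)$.

\begin{lem}\label{lem:tube}
Let $\tau=d(Z)\le1/8$.
\begin{enumerate}
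\item[(i)] $\norm{\A^q(Z)-\Proj(Z)}\ff\le\frac12(2\tau)^m\le\tau$. Moreover, $\A^q(Z)-Z=\Proj(Z)S$ for a symmetric $S$ with $\norm S\ff\le\tau$.
\item[(ii)] Both $\J_q(Z)$ and the Jacobian $\J_\Proj(Z)$ of $\Proj$ are self-adjoint and differ from $\Pi_{\Proj(Z)}$ by at most $2\tau$ in operator norm.
\end{enumerate}
\end{lem}
\begin{proof}
Let $|t-1|\le1/8$. By \eqref{eq:psi5}, $\psi_5(t)$ lies between $t$ and $1$, $2|\psi_5(t)-1|\le(2|t-1|)^3$, and $0\le\psi_5'(t)\le2|t-1|\le1$. So the $q$-fold composition $\varphi$ of $\psi_5$ satisfies
\[
|\varphi(t)-t|\le|t-1|,\qquad2|\varphi(t)-1|\le(2|t-1|)^m,\qquad0\le\varphi'(t)\le2|t-1| .
\]
As $\A^q=\A_\varphi$, part (i) follows with $S=V(\varphi(\Sigma)-\Sigma)V\tp$.

By Lemma \ref{lem:jac}, the eigenvalues of $\J_q(Z)$ on the normal space lie in $[0,2\tau]$. Those on the tangent space have the form $(\varphi(\sigma_i)+\varphi(\sigma_j))/(\sigma_i+\sigma_j)$, with $i=j$ allowed, and differ from $1$ by at most $\tau/(1-\tau)\le2\tau$. For $\Proj$, repeat the argument with an odd $C^1$ function $\varphi$ equal to $1$ on $[1/2,3/2]$.
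\end{proof}

In Euclidean space, the gradient of a ball average belongs to the Goldstein subdifferential \cite{LZJ}. The following proposition is a Riemannian counterpart, although $g$ evaluates $f$ off the manifold.

\begin{prop}\label{prop:intrinsic}
Let $0<\rho\le1/24$ and $d(X)\le2\rho$. Let $C$ be the closed convex hull of the sets $\pR f(Y)$ with $Y\in\St$ and $\norm{Y-X}\ff\le4\rho$. Then
\[
\dist(\nabla g_\rho(X),C)\le6M\rho+3M\sqrt{np}\,(6\rho)^{m-1}.
\]
\end{prop}
\begin{proof}
If $\norm{Z-X}\ff\le\rho$, then $d(Z)\le3\rho\le1/8$ and $\norm{\Proj(Z)-X}\ff\le4\rho$. Put $\bar f=f\circ\Proj$ and $e=g-\bar f$. Both are Lipschitz near the ball of radius $\rho$ around $X$, and we define $\bar f_\rho$ and $e_\rho$ by the same averaging.

Suppose that $\bar f$ is differentiable at a point $Z$ of this ball, and let $H=(Z\tp Z)^{1/2}$. Then $Z=\Proj(Z)H$, and $f(Y)=\bar f(YH)$ for all $Y\in\St$. Hence $f|_{\St}$ is differentiable at $\Proj(Z)$. Its Riemannian gradient $W$ is tangent at $\Proj(Z)$, lies in $C$, and has norm at most $M$. The chain rule gives $\nabla\bar f(Z)=\J_\Proj(Z)[W]$, so $\|\nabla\bar f(Z)-W\|\ff\le6M\rho$ by Lemma \ref{lem:tube}(ii). This holds for almost every $Z$ in the ball. Since $C$ is convex,
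\[
\dist(\nabla\bar f_\rho(X),C)\le6M\rho .
\]

By Lemma \ref{lem:tube}(i), $|e|\le\frac M2(6\rho)^m$ on the ball. Let $\Theta$ be uniform on the unit sphere of $\Rnp$. As in \cite{FKM}, the divergence theorem gives $\nabla e_\rho(X)=\frac{np}\rho\E[e(X+\rho\Theta)\Theta]$. For $\norm D\ff=1$ we have $\E|\inner{\Theta,D}|\le(np)^{-1/2}$. Therefore
\[
\norm{\nabla e_\rho(X)}\ff\le\frac{\sqrt{np}}\rho\cdot\frac M2(6\rho)^m=3M\sqrt{np}\,(6\rho)^{m-1}.
\]
Adding the two estimates proves the claim.
\end{proof}

A correction by $\A$ may move a point by a distance of order $\rho$, but it changes $g_\rho$ only to second order.

\begin{lem}\label{lem:normal}
If $0<\rho\le1/24$ and $d(Y)\le2\rho$, then $|g_\rho(\A(Y))-g_\rho(Y)|\le24M\rho^2$.
\end{lem}
\begin{proof}
Let $\bar Y=\Proj(Y)$. Lemma \ref{lem:tube}(i) with $q=1$ gives $\A(Y)-Y=\bar YS$, with $S$ symmetric and $\norm S\ff\le2\rho$. It also shows that the segment $[Y,\A(Y)]$ lies within $2\rho$ of $\bar Y$.

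Let $Z=Y+t\bar YS+\rho B$ with $t\in[0,1]$ and $\norm B\ff\le1$. Then $d(Z)\le\|Z-\bar Y\|\ff\le3\rho$, so $\|\Proj(Z)-\bar Y\|\ff\le6\rho$. Since $\Pi_{\Proj(Z)}$ annihilates $\Proj(Z)S$, Lemma \ref{lem:tube}(ii) gives
\[
\norm{\J_q(Z)[\bar YS]}\ff\le6\rho\norm S\ff+\norm{\Pi_{\Proj(Z)}\big((\bar Y-\Proj(Z))S\big)}\ff\le12\rho\norm S\ff\le24\rho^2 .
\]
Integration over $t$ yields $\norm{\A^q(\A(Y)+\rho B)-\A^q(Y+\rho B)}\ff\le24\rho^2$. Apply \eqref{eq:lip} and average over $B$.
\end{proof}

\section{Subgradient Methods}
\subsection{Convergence from any full-rank point}
Every full-rank matrix can be rescaled into $\mathcal O=\{X:\operatorname{rank}X=p,\ \norm X_2<R\}$. The subgradient method for $h_{\psi_7}$ stays in this set, so it uses only the polynomial \eqref{eq:septic}.

\begin{prop}\label{prop:landing}
Let $X_0\in\mathcal O$ and $\beta>\kappa_7L$. There is $c>0$ with the following property. Suppose that $\eta_k>0$, $\sum_k\eta_k=\infty$, $\sum_k\eta_k^2\le c$ and $\norm{W_k}_2\le L$. Then the iterates
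\[
X_{k+1}=X_k-\eta_k\big(\J_{\psi_7}(X_k)[W_k]+\beta\nabla Q(X_k)\big)
\]
remain in $\mathcal O$, and $X_k\tp X_k\to I_p$.

Suppose in addition that $f$ is definable in an o-minimal structure, that the stepsizes are deterministic, and that the conditional mean of $W_k$ given the past lies in $\partial f(\A_{\psi_7}(X_k))$. Then, almost surely, all cluster points are stationary points of \ref{OCP}.
\end{prop}
\begin{proof}
On $\mathcal O$, consider the smooth function
\[
\Psi(X)=-\log\det(X\tp X)-\tfrac13\log\det(4I_p-3X\tp X)=\sum_ib(\sigma_i),
\]
where $b(1)=0$ and $b'(t)=8(t^2-1)/(t(4-3t^2))$. It is nonnegative, vanishes exactly on $\St$, and has compact sublevel sets. Let $\gamma=\beta-\kappa_7L$, and let $D$ be as in Lemma \ref{lem:diag}. Then
\[
\inner{\nabla\Psi(X),D}=\sum_ic_i\frac{8(\sigma_i^2-1)^2}{4-3\sigma_i^2}\ge8\gamma Q(X).
\]
On the compact set $\{\Psi\le\Psi(X_0)+1\}$ these directions $D$ are bounded. So there are $\bar\eta,C_0>0$ such that, for $X$ in this set and $0<\eta\le\bar\eta$, we have $X-\eta D\in\mathcal O$ and
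\[
\Psi(X-\eta D)\le\Psi(X)-8\gamma\eta Q(X)+C_0\eta^2 .
\]
Take $c=\min\{\bar\eta^2,1/C_0\}$. By induction, the iterates stay in this sublevel set. The inequality also shows that $\Psi(X_k)$ converges and that $\sum_k\eta_kQ(X_k)<\infty$. Thus $Q(X_k)\to0$ along a subsequence. Hence $\Psi(X_k)\to0$, which gives $X_k\tp X_k\to I_p$.

For the last statement, $\psi_7$ is semi-algebraic, so $h_{\psi_7}$ is definable. By Lemma \ref{lem:chain}, the iteration is a stochastic subgradient method for $h_{\psi_7}$ with bounded iterates and bounded martingale difference noise. For a definable locally Lipschitz function and our stepsizes, the cluster points of such a method are almost surely stationary \cite[Corollary 5.9]{DDKL}. They are feasible, so Lemma \ref{lem:chain} completes the proof.
\end{proof}

\subsection{Complexity for general Lipschitz functions}
We now drop definability and use the following oracle.

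\begin{assumpt}\label{ass:oracle}
Inequality \eqref{eq:lip} holds. There are a random variable $\xi$ and a measurable map $G$ such that, for Lebesgue almost every $Y$ with $d(Y)<1/4$,
\[
\E\,G(Y,\xi)=\nabla f(Y),\qquad\E\norm{G(Y,\xi)}\fs\le M^2 .
\]
A point $X_0\in\St$ and a number $\Gamma>0$ with $f(X_0)-\min_{\St}f\le\Gamma$ are given.
\end{assumpt}

Measurable selections of the conservative fields used in \cite{HXLT} qualify, because they equal the gradient almost everywhere \cite{BP}. Nothing is assumed about $G$ on $\St$, which is a null set.

Algorithm \ref{alg} is the online-to-nonconvex conversion of \cite{CMO}, applied to $g_\rho$, with a correction by $\A$ after each step. The vector $\Delta_k$ is kept in the ambient space and is never transported. Since $\A^q$ and $\J_q$ are evaluated by $O(q)$ matrix products, the only matrix factorization is in the last line.

\begin{algorithm}[htbp]
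\caption{A retraction-free method for \ref{OCP} with a Lipschitz objective.}\label{alg}
\begin{algorithmic}[1]
\Require $X_0\in\St$, $\delta\in(0,1]$, and integers $K\ge1$, $T\ge144$, $q\ge1$.
\State Set $\rho=\delta/(4T)$ and $\eta=\rho/(M\sqrt T)$.
\For{$k=0,\dots,KT-1$}
\State If $T$ divides $k$, set $\Delta_k=0$.
\State Independently draw $s_k$ uniform in $[0,1]$, $B_k$ uniform in the unit ball, and a copy $\xi_k$ of $\xi$.
\State Set $Z_k=X_k+s_k\Delta_k+\rho B_k$ and $D_k=\J_q(Z_k)[G(\A^q(Z_k),\xi_k)]$.
\State Set $X_{k+1}=\A(X_k+\Delta_k)$.
\State Let $\Delta_{k+1}$ be the projection of $\Delta_k-\eta D_k$ onto $\{\norm\Delta\ff\le\rho\}$.
\EndFor
\State Return $\widetilde X=\Proj(X_{jT})$, with $j$ uniform in $\{0,\dots,K-1\}$.
\end{algorithmic}
\end{algorithm}

\begin{theo}\label{thm:rate}
Under Assumption \ref{ass:oracle}, the output of Algorithm \ref{alg} satisfies $\|\widetilde X-X_0\|\ff\le\delta K$ and
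\begin{equation}\label{eq:rate}
\E\,\mu_\delta(\widetilde X)\le\frac{4\Gamma}{\delta K}+\frac{4M}{\sqrt T}+3M\sqrt{np}\left(\frac{3\delta}{2T}\right)^{3^q-1}.
\end{equation}
In particular, let $0<\varepsilon\le M$, and choose
\[
K=\left\lceil\frac{12\Gamma}{\delta\varepsilon}\right\rceil,\qquad T=\left\lceil\frac{144M^2}{\varepsilon^2}\right\rceil .
\]
Then $\E\mu_\delta(\widetilde X)\le\varepsilon$ after $KT$ oracle calls, in each of the following cases:
\begin{enumerate}
\item[(i)] $q=1$ and $np\le2^{20}\delta^{-4}(M/\varepsilon)^6$;
\item[(ii)] $96^{3^q-1}\ge9\sqrt{np}$.
\end{enumerate}
\end{theo}

Condition (ii) holds with $q=2$ whenever $np\le10^{29}$, and with $q=O(\log\log(np))$ as $np\to\infty$. The number of oracle calls does not depend on $n$, $p$ or $q$.

\begin{proof}
\emph{Step 1: location of the iterates.} We have $\rho\le1/576$ and $\norm{\Delta_k}\ff\le\rho$. If $d(X_k)\le\rho$, then $d(X_k+\Delta_k)\le2\rho$. Lemma \ref{lem:tube}(i) with $q=1$ then gives
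\begin{equation}\label{eq:move}
d(X_{k+1})\le32\rho^3\le\rho,\qquad\norm{X_{k+1}-X_k}\ff\le3\rho .
\end{equation}
By induction, this holds for all $k$. In particular, $d(Z_k)\le3\rho$ and $\|\widetilde X-X_0\|\ff\le3\rho T(K-1)+\rho\le\delta K$.

\emph{Step 2: the gradient estimator.} The polynomial $\det\J_q$ is nonzero at the origin. So $\A^q$ is a local diffeomorphism outside a closed null set, and preimages of null sets under $\A^q$ are null. Thus, for almost every $Z$ with $d(Z)\le3\rho$, the oracle conditions hold at $\A^q(Z)$, and $\nabla g(Z)=\J_q(Z)[\nabla f(\A^q(Z))]$.

Let $\mathcal F_k$ be generated by the draws before iteration $k$. Given $\mathcal F_k$, the point $Z_k$ has a density. With Lemma \ref{lem:tube}(ii), we obtain
\[
H_k:=\E[D_k\mid\mathcal F_k]=\int_0^1\nabla g_\rho(X_k+s\Delta_k)\,\mathrm ds,\qquad
\E[\norm{D_k}\fs\mid\mathcal F_k]\le(1+6\rho)^2M^2\le2M^2 .
\]
Since $\inner{H_k,\Delta_k}=g_\rho(X_k+\Delta_k)-g_\rho(X_k)$, Lemma \ref{lem:normal} implies
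\begin{equation}\label{eq:step}
\E[g_\rho(X_{k+1})-g_\rho(X_k)]\le\E\inner{D_k,\Delta_k}+24M\rho^2 .
\end{equation}

\emph{Step 3: one epoch.} This step follows \cite{CMO} and uses the regret bound of online gradient descent \cite{Zinkevich}. Fix $j$, let all sums run over $jT\le k<(j+1)T$, and put $\bar H_j=\frac1T\sum H_k$. For $\norm\Delta\ff\le\rho$, nonexpansiveness of the projection gives
\[
2\eta\inner{D_k,\Delta_k-\Delta}\le\norm{\Delta_k-\Delta}\fs-\norm{\Delta_{k+1}-\Delta}\fs+\eta^2\norm{D_k}\fs,
\]
where $\Delta_{k+1}$ is taken before any reset. Sum over the epoch, use $\Delta_{jT}=0$, and choose $\Delta$ to minimize $\inner{\sum D_k,\Delta}$. This yields
\[
\sum\inner{D_k,\Delta_k}\le-\rho\norm{\sum D_k}\ff+\frac{\rho^2}{2\eta}+\frac\eta2\sum\norm{D_k}\fs .
\]
The last two terms have total expectation at most $\frac32\rho M\sqrt T$. The $D_k-H_k$ are martingale differences, so $\E\norm{\sum(D_k-H_k)}\ff\le M\sqrt{2T}$. Using \eqref{eq:step} and $\frac32+\sqrt2<3$, we get
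\begin{equation}\label{eq:epoch}
\rho T\,\E\norm{\bar H_j}\ff\le\E[g_\rho(X_{jT})-g_\rho(X_{(j+1)T})]+3\rho M\sqrt T+24M\rho^2T .
\end{equation}

\emph{Step 4: summation.} We use Lemma \ref{lem:tube}(i) at both ends. If $\norm{Z-X_0}\ff\le\rho$, then $\norm{\A^q(Z)-X_0}\ff\le2\rho$. If $\norm{Z-X_{KT}}\ff\le\rho$, then $d(\A^q(Z))\le2\rho$. Hence $g_\rho(X_0)-g_\rho(X_{KT})\le\Gamma+4M\rho$. Summing \eqref{eq:epoch} and using $\rho T=\delta/4$ gives
\begin{equation}\label{eq:avg}
\frac1K\sum_{j=0}^{K-1}\E\norm{\bar H_j}\ff\le\frac{4\Gamma}{\delta K}+\frac{4M}{KT}+\frac{3M}{\sqrt T}+24M\rho .
\end{equation}

\emph{Step 5: Riemannian stationarity.} Let $k$ belong to epoch $j$, let $s\in[0,1]$, and let $Y$ lie within $4\rho$ of $X_k+s\Delta_k$. By \eqref{eq:move},
\[
\norm{Y-\Proj(X_{jT})}\ff\le4\rho+\rho+3\rho(T-1)+\rho\le4\rho T=\delta .
\]
The matrix $\bar H_j$ is an average of the gradients $\nabla g_\rho(X_k+s\Delta_k)$, and $d(X_k+s\Delta_k)\le2\rho$. Proposition \ref{prop:intrinsic} and convexity therefore give
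\[
\mu_\delta(\Proj(X_{jT}))\le\norm{\bar H_j}\ff+6M\rho+3M\sqrt{np}\,(6\rho)^{m-1}.
\]
Combine this with \eqref{eq:avg}. Since $4/(KT)+30\rho\le11.5/T\le1/\sqrt T$ for $T\ge144$, we obtain \eqref{eq:rate}.

For the stated $K$ and $T$, the first two terms of \eqref{eq:rate} are each at most $\varepsilon/3$. Also $3\delta/(2T)\le\delta(\varepsilon/M)^2/96$, so either (i) or (ii) bounds the third term by $\varepsilon/3$.
\end{proof}

\begin{coro}
Under Assumption \ref{ass:oracle}, let $\widetilde X_i$ be the output for $q=1$, $\delta=2^{-i}$ and $\varepsilon=2^{-i}M$. Almost surely, every cluster point of $\{\widetilde X_i\}$ is Riemannian stationary.
\end{coro}
\begin{proof}
Case (i) holds for all large $i$. Hence $\sum_i\E\mu_{2^{-i}}(\widetilde X_i)<\infty$, and $\mu_{2^{-i}}(\widetilde X_i)\to0$ almost surely. Let $X^*$ be a cluster point and $\theta>0$. Since $\pR f$ is bounded with closed graph, $\pR f(Y)$ lies in the closed $\theta$-neighborhood of $\pR f(X^*)$ for all $Y\in\St$ near $X^*$. This neighborhood is convex, so $\dist(0,\pR f(X^*))\le\theta$. Let $\theta\downarrow0$.
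\end{proof}

\subsection{Comparison with existing bounds}
The measure in \cite{SSS}, which we denote by $\mu_\delta^\parallel(X)$, differs from $\mu_\delta(X)$ in two ways. It uses the geodesic ball of radius $\delta$, and it moves each subgradient to $X$ by parallel transport along a minimizing geodesic before taking the convex hull.

\begin{prop}
If \eqref{eq:lip} holds and $\delta\le1/4$, then $\mu^\parallel_{2\delta}(X)\le\mu_\delta(X)+2M\delta^2$ for every $X\in\St$.
\end{prop}
\begin{proof}
Let $Y\in\St$ and $\norm{Y-X}\ff\le\delta$. On the segment $[Y,X]$ we have $d\le1/8$. By Lemma \ref{lem:tube}(ii), its image under $\Proj$ has length at most $2\delta$. So a minimizing unit-speed geodesic $c$ from $Y$ to $X$ has length $\ell\le2\delta$.

Let $W(t)$ be parallel along $c$, with $W(0)\in\pR f(Y)$. Then $\norm{W(t)}\ff\le M$, and $W'=cS$ with $S$ symmetric. Differentiating $\Phi(c\tp W)=0$ gives $S=-\Phi((c')\tp W)$, so $\norm S\ff\le M$. Since $\Pi_X(XS)=0$,
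\[
\norm{W(\ell)-\Pi_X(W(0))}\ff=\norm{\int_0^\ell\Pi_X\big((c(t)-X)S(t)\big)\,\mathrm dt}\ff\le\frac{M\ell^2}2\le2M\delta^2 .
\]
Take convex combinations and use that $\Pi_X$ is a linear contraction.
\end{proof}

Run Algorithm \ref{alg} with accuracy $\varepsilon/2$ and radius $\frac12\min\{\delta,\frac12,\sqrt{\varepsilon/M}\}$. For fixed $M$ and $\Gamma$, it reaches $\E\mu_\delta^\parallel(\widetilde X)\le\varepsilon$ with $O(\varepsilon^{-3}/\min\{\delta,\sqrt\varepsilon\})$ calls. For fixed $\delta$, this is $O(\varepsilon^{-7/2})$, whereas \cite[Theorem 3.1]{SSS} gives $O(\varepsilon^{-4})$.

Finally, unconstrained problems embed into large Stiefel manifolds. For $F:\R^l\to\R$, let $\partial_\delta F(x)=\cconv\bigcup_{\norm{y-x}\le\delta}\partial F(y)$.

\begin{prop}
Let $F:\R^l\to\R$ be $M$-Lipschitz, and let $n=(l+1)p$. Split $X\in\Rnp$ into square blocks $X^{(0)},\dots,X^{(l)}$. Put
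\[
z(X)=p^{-1/2}\big(\operatorname{tr}X^{(1)},\dots,\operatorname{tr}X^{(l)}\big),\qquad f=F\circ z,\qquad X_0=(I_p,0,\dots,0)\tp .
\]
Then every $X\in\St$ satisfies
\[
\dist\big(0,\partial_\delta F(z(X))\big)\le\mu_\delta(X)+\frac{M(\norm{X-X_0}\ff+\delta)}{\sqrt p}.
\]
\end{prop}
\begin{proof}
The adjoint of $z$ satisfies $\norm{z^*w}\ff=\norm w$, $\norm{z^*w}_2=\norm w/\sqrt p$ and $X_0\tp z^*w=0$. Let $Y\in\St$ lie within $\delta$ of $X$. By $\pR f\subseteq\pP f$ and the chain rule, each element of $\pR f(Y)$ equals $\Pi_Y(z^*w)$ for some $w\in\partial F(z(Y))\subseteq\partial_\delta F(z(X))$. Moreover,
\[
\norm{\Pi_Y(z^*w)-z^*w}\ff\le\norm{(Y-X_0)\tp z^*w}\ff\le M\norm{Y-X_0}\ff/\sqrt p .
\]
Take convex combinations and use that $z^*$ is an isometry.
\end{proof}

In this construction, $f$ is $M$-Lipschitz and $f(X_0)-\min_{\St}f\le F(0)-\inf F$. One oracle call for $F$ simulates one for $f$, with the same second moment. Consider a method that attains $\E\mu_\delta\le\varepsilon$ on all Stiefel manifolds, with bounds independent of $(n,p)$ both on its number of calls and on the distance from $X_0$ to its output. Algorithm \ref{alg} is such a method. For large $p$, any such method finds a point with $\E\dist(0,\partial_\delta F)\le2\varepsilon$ using the same number of calls.

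For fixed $M$ and $\Gamma$, and $\varepsilon$ at most a constant multiple of $\delta$, this unconstrained task requires $\Omega(\delta^{-1}\varepsilon^{-3})$ stochastic gradients in the worst case \cite{CMO}. Kornowski \cite{Kornowski} proves a bound of the same order for exact gradients. In that range, the order in Theorem \ref{thm:rate} is therefore optimal within this class of methods. We have not proved a lower bound for methods whose output may lie at a distance of order $\sqrt p$ from $X_0$.

\section{Conclusion}
The local equivalence of \cite{HXLT} becomes global once the profile of the constraint dissolving mapping is suitably flattened at the origin and at infinity. The exact threshold for the penalty parameter is $4L$. The mapping that attains it is not polynomial, but degree seven suffices on a spectral ball when $\beta>5.06L$. With random perturbations, the mapping of \cite{HXLT} also yields Riemannian stationarity for every Lipschitz objective at the optimal unconstrained rate. Our results are theoretical, and the methods have not been tested numerically.

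\begin{thebibliography}{99}
\bibitem{Bhatia} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{BB} \AA. Bj\"orck and C. Bowie. An iterative algorithm for computing the best estimate of an orthogonal matrix. \emph{SIAM J. Numer. Anal.}, 8, 1971.
\bibitem{BP} J. Bolte and E. Pauwels. Conservative set valued fields, automatic differentiation, stochastic gradient methods and deep learning. \emph{Math. Program.}, 188, 2021.
\bibitem{BK} G. Buzaglo and G. Kornowski. Optimal algorithms for nonsmooth nonconvex stochastic optimization with constraints. arXiv:2610.13787, 2026.
\bibitem{Clarke} F. H. Clarke. \emph{Optimization and Nonsmooth Analysis}. SIAM, 1990.
\bibitem{CHGG} Z. Cui, T. Hu, B. Gao and R. Gu. Retraction-free nonsmooth optimization on the Stiefel manifold: subgradient and proximal landing methods. arXiv:2610.30617, 2026.
\bibitem{CMO} A. Cutkosky, H. Mehta and F. Orabona. Optimal stochastic non-smooth non-convex optimization through online-to-non-convex conversion. \emph{ICML}, 2023. arXiv:2302.03775.
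\bibitem{DDKL} D. Davis, D. Drusvyatskiy, S. Kakade and J. D. Lee. Stochastic subgradient method converges on tame functions. \emph{Found. Comput. Math.}, 20, 2020.
\bibitem{FKM} A. D. Flaxman, A. T. Kalai and H. B. McMahan. Online convex optimization in the bandit setting: gradient descent without a gradient. \emph{SODA}, 2005.
\bibitem{HP} S. Hosseini and M. R. Pouryayevali. Generalized gradients and characterization of epi-Lipschitz sets in Riemannian manifolds. \emph{Nonlinear Anal.}, 74, 2011.
\bibitem{HXLT} X. Hu, N. Xiao, X. Liu and K.-C. Toh. A constraint dissolving approach for nonsmooth optimization over the Stiefel manifold. \emph{IMA J. Numer. Anal.}, 44, 2024. Theorem numbers refer to arXiv:2205.10500.
\bibitem{JXL} L. Jiang, N. Xiao and X. Liu. A smooth locally exact penalty method for optimization problems over generalized Stiefel manifolds. arXiv:2602.05631, 2026.
\bibitem{Kornowski} G. Kornowski. The complexity of finding stationary points in nonsmooth nonconvex optimization. arXiv:2609.17780, 2026.
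\bibitem{LZJ} T. Lin, Z. Zheng and M. I. Jordan. Gradient-free methods for deterministic and stochastic nonsmooth nonconvex optimization. \emph{NeurIPS}, 2022.
\bibitem{SSS} E. Sahinoglu, Y. Sun and S. Shahrampour. Finite-time analysis of stochastic nonconvex nonsmooth optimization on the Riemannian manifolds. \emph{NeurIPS}, 2025. arXiv:2510.21468.
\bibitem{Steenrod} N. Steenrod. \emph{The Topology of Fibre Bundles}. Princeton University Press, 1951.
\bibitem{SuHuang} Y. Su and W. Huang. An inexact Riemannian gradient descent algorithm on the Stiefel manifold with one Newton--Schulz iteration. arXiv:2608.22774, 2026.
\bibitem{WXL} J. Wang, N. Xiao and X. Liu. Exact quadratic penalty function for symplectic eigenvalue problem. arXiv:2604.19229, 2026.
\bibitem{WYLZ} Z. Wen, C. Yang, X. Liu and Y. Zhang. Trace-penalty minimization for large-scale eigenspace computation. \emph{J. Sci. Comput.}, 66, 2016.
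\bibitem{ExPen} N. Xiao and X. Liu. Solving optimization problems over the Stiefel manifold by smooth exact penalty functions. \emph{J. Comput. Math.}, 42, 2024. arXiv:2110.08986.
\bibitem{CDF} N. Xiao, X. Liu and K.-C. Toh. Dissolving constraints for Riemannian optimization. \emph{Math. Oper. Res.}, 49, 2024. arXiv:2203.10319.
\bibitem{XLTpartial} N. Xiao, X. Liu and K.-C. Toh. A partial exact penalty function approach for constrained optimization. arXiv:2304.01467, 2023.
\bibitem{SLPG} N. Xiao, X. Liu and Y. Yuan. A penalty-free infeasible approach for a class of nonsmooth optimization problems over the Stiefel manifold. arXiv:2103.03514, 2021.
\bibitem{YZS} W. H. Yang, L.-H. Zhang and R. Song. Optimality conditions for the nonlinear programming problems on Riemannian manifolds. \emph{Pac. J. Optim.}, 10, 2014.
\bibitem{ZLJSJ} J. Zhang, H. Lin, S. Jegelka, S. Sra and A. Jadbabaie. Complexity of finding stationary points of nonconvex nonsmooth functions. \emph{ICML}, 2020.
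\bibitem{ZDLS} L. Zhu, W. Ding, S. Liu and A. M.-C. So. Primal-dual methods for nonsmooth nonconvex optimization with orthogonality constraints. arXiv:2604.04130, 2026.
\bibitem{Zinkevich} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.
\end{thebibliography}

\end{document}
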